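\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\SG}{\mathcal{S}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\used}{\mathsf{used}}
\newcommand{\before}{\mathsf{before}}
\newcommand{\mv}{\mathsf{move}}
\newcommand{\asked}{\mathsf{asked}}
\newcommand{\answered}{\mathsf{answered}}
\newcommand{\SDet}{\mbox{\bf S-Det}}
\newcommand{\LDet}{\mbox{\bf L-Det}}
\newcommand{\proo}{\noindent {\bf Proof.} }
\newcommand{\ep}{\hfill $\square$\medskip}

\title{{\bf The Determinacy of Transfinite Tic-Tac-Toe Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

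\begin{abstract}
\noindent We settle the determinacy problem for strong positional games (generalized Tic-Tac-Toe) with finite winning sets, played through the ordinals until somebody wins or the board is full. For countable boards, determinacy is equivalent to the determinacy of a class of projective games of continuously coded length. It therefore follows from large cardinals and yields models with infinitely many Woodin cardinals. Winning sets of size at most $8$ already give the full strength. We construct a single computable board on which Player 1 has no winning strategy, and on which Player 2 can avoid losing if and only if Projective Determinacy holds. We also construct in ZFC an undetermined game on $\aleph_1$ cells, again with winning sets of size at most $8$.
\end{abstract}

\section{Introduction}

Positional games have been a subject of Combinatorics since the work of Hales and Jewett \cite{HJ}, see \cite{Beck}. A hypergraph $H=(V,E)$ is given. Its vertices are the cells of a board and its edges are the winning sets. In the strong game $\SG(H)$ two players claim free cells in turn, and the first to own a whole edge wins. If the board fills up before this happens, the play is a draw. The game is determined if Player 1 can force a win or Player 2 can avoid a loss. For a finite board this always holds, by backward induction.

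Infinite boards have also been widely studied, see for instance \cite{BC,Beck,Hefetz,HL}. With infinite winning sets there are undetermined positional games; one construction, under the Continuum Hypothesis, is given by Bowler, Emde and Gut \cite{BEG}. With finite winning sets, and if play is interrupted after $\om$ moves, the game is open and the theorem of Gale and Stewart \cite{GS} shows that it is determined. But after $\om$ moves the board need not be full, and the rule of Tic-Tac-Toe then asks the players to go on. Transfinite play of this kind is familiar from Ramsey games \cite{HN}. A victory is still witnessed by finitely many cells, and on a countable board each play still has countable length. However the Gale-Stewart argument no longer applies. So for hypergraphs with finite edges we may ask: (1)~Is $\SG(H)$ determined whenever $H$ is countable? (2)~Is it determined at least when $H$ is computable? (3)~What is the least size of a board on which ZFC provides an undetermined game? To our knowledge none of these questions had been answered.

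Our answer to (1) is an equivalence with a determinacy hypothesis from Set Theory. Games of continuously coded length go back to Steel \cite{Steel}, and Neeman \cite{Neeman} proved their determinacy from large cardinals. They consist of rounds of length $\om$, each labelled by a new integer. We consider those in which Player 1 announces the label at the start of each round. We prove that all strong games with finite edges on countable boards are determined iff all these long games with projective payoff are determined (Theorem \ref{main}). Nothing changes if the edges have at most $8$ cells. Hence, assuming the consistency of Neeman's hypothesis, question (1) is independent of ZFC. By a theorem of Aguilera and M\"uller \cite{AM}, a positive answer yields models with $\om+n$ Woodin cardinals for every $n$.

For (2), we construct one computable hypergraph whose game is determined iff Projective Determinacy holds (Theorem \ref{pd}). For (3), we construct in ZFC an undetermined game on $\aleph_1$ cells (Theorem \ref{aleph}). The point of this last example is its size, which by the answer to (1) is optimal under the same consistency assumption.

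The proofs rest on a padded coding of the plays of one game by the plays of another, such that whoever first departs from the coding loses. Finkel \cite{Finkel} used codings of this kind to show that the determinacy of one-counter games is equivalent to effective analytic determinacy. For finite positional games, enforcing the order of the moves by threats goes back to Schaefer \cite{Schaefer}. We also use the games with edges of two colours of Galliot and S\'enizergues \cite{GaSe}, and a variant of their ``butterfly''. The new difficulty lies at limit stages. Since edges are finite, each threat present at a limit stage was present earlier, and yet nobody must be able to use it too soon. We arrange that opening a new part of the board takes a slow move, for which there is time only at a limit stage.

Section 2 contains the definitions and the results that we quote. The reduction has three steps: from long games to flag games in Section 3, from these to two-colour games in Section 4, and from these to strong games in Section 5, where the main theorems are proved. Section 6 lists some remaining questions.

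\section{Some known notions and results}

We work in ZFC, and refer to \cite{Kechris,Jech} for Borel, projective and stationary sets. Projective Determinacy, denoted PD, states that all Gale-Stewart games of length $\om$ on the integers with projective payoff are determined. It fails in the constructible universe ${\bf L}$.

A {\it hypergraph} is a pair $H=(V,E)$, where $V$ is a set of {\it cells} and $E$ is a set of non-empty {\it finite} subsets of $V$, called {\it edges}. It has {\it rank} at most $r$ if all edges have at most $r$ cells. It is {\it computable} if $V=\om$ and $E$ is a decidable set of finite sets. An ordinal is {\it even} if it has the form $\om\cdot\alpha+2k$ with $k<\om$.

\begin{defi}
In the strong game $\SG(H)$, a free cell is claimed at each ordinal stage, by Player 1 at even stages and by Player 2 at odd stages. The play ends when a player owns all the cells of an edge, and this player wins. It ends in a draw if no free cell is left and nobody has won. The game is determined if Player 1 has a winning strategy or Player 2 has a non-losing strategy.
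\end{defi}

Strategies may depend on the whole history of the play. We write $\SDet(\mathrm{fin})$ for the statement that $\SG(H)$ is determined for every countable hypergraph $H$, and $\SDet(r)$ for its restriction to rank at most $r$. Giving the limit stages to Player 1 is not essential, see Remark \ref{conv}.

A {\it two-colour game} \cite{GaSe} is played in the same way by Blue, who moves at even stages, and Red. There are blue edges and red edges, and a player wins only with an edge of his or her own colour. We say ``she'' for Player 1 and Blue, and ``he'' for Player 2 and Red.

We now turn to long games. A {\it round} is a sequence $y\in\om^\om$ built by the two players, Player 1 choosing $y(k)$ for even $k$ and Player 2 for odd $k$. Its {\it label} is $y(0)$. We put
$$y^{1}=(y(2),y(4),\ldots), \qquad y^{2}=(y(1),y(3),\ldots).$$
A {\it history} is a sequence $p=(y_\xi)_{\xi<\alpha}$ of rounds whose labels $n_\xi$ are non-zero and pairwise distinct. Let $\Phi_0$ be the countable set of symbols $\used_n$, $\before_{k,n}$ and $\mv_{n,k,m}$, for $n,k\geq 1$ and $m\geq 0$. The {\it code} of $p$ is the following element of the Cantor space $2^{\Phi_0}$:
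$$\code{p}=\{\used_{n_\xi}\mid \xi<\alpha\}\cup\{\before_{n_\xi,n_\eta}\mid \xi<\eta<\alpha\}\cup\{\mv_{n_\xi,k,y_\xi(k)}\mid \xi<\alpha,\ k\geq 1\}.$$

\begin{defi}
Let $A\subseteq 2^{\Phi_0}$. In the labelled game $G(A)$ the players play rounds $y_0,y_1,\ldots,y_\xi,\ldots$ until Player 1 opens a round with $0$ or with a label used before. The completed rounds then form a history $p$. Player 1 wins if $\code{p}\in A$, and otherwise Player 2 wins.
\end{defi}

Every play ends at a countable stage. We write $\LDet(\mathrm{Borel})$ and $\LDet(\mathrm{Proj})$ for the determinacy of $G(A)$ for all Borel, respectively all projective, sets $A$.

In the general game of continuously coded length $G_{\rm cont}(\nu,C)$, the label of a round $y$ is $\nu(y)$, for a given partial function $\nu:\om^\om\to\om$. The play ends with the first round whose label is undefined or repeated, and Player 1 wins if the sequence of rounds is in $C$. We quote two theorems in the form in which they are stated in \cite[Section 3]{Muller}.

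\begin{theorem}[Neeman \cite{Neeman}]\label{neeman}
Assume the following hypothesis.

\smallskip\noindent
{\rm (N)} There is an iterable proper class model $M$ with a Woodin cardinal $\delta$ and a cardinal $\kappa<\delta$ which is $(\delta+1)$-strong in $M$, such that $V^M_{\delta+1}$ is countable.

\smallskip\noindent
Then $G_{\rm cont}(\nu,C)$ is determined whenever $\nu$ is ${\bf\Sigma}^0_2$ and $C$ is ${<}\om^2$-${\bf\Pi}^1_1$ in the codes.
\end{theorem}

The game $G(A)$ is the case where $\nu(y)=y(0)$ if $y(0)\neq 0$, and $\nu(y)$ is undefined otherwise. Neeman's code of a history consists, like ours, of the order of the labels and of the round attached to each label. So a Borel set $A$ gives a payoff which is ${\bf\Pi}^1_1$ in the codes, and (N) implies $\LDet(\mathrm{Borel})$.

\begin{theorem}[Aguilera and M\"uller \cite{AM}]\label{am}
If all games of length $\om^2$ on the integers with ${\bf\Pi}^1_{n+1}$ payoff are determined, then there is a model of {\rm ZFC} with $\om+n$ Woodin cardinals.
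\end{theorem}

\section{Flag games}

We first replace $G(A)$ by a game whose winner is decided by reading one bit of a write-once memory.

\begin{defi}
A flag game is given by a set of flags and a family $(T_\lambda)_{\lambda\in\Lambda}$ of rooted trees of height at most $\om$. Each node is of one of three kinds:
\begin{itemize}
\item a choice node, which belongs to Blue or to Red and has two children;
\item a raising node, which carries a flag and has one child;
\item a test $(X,\varphi)$, where $X$ is a player and $\varphi$ is a flag; it has no child.
\end{itemize}
Distinct raising nodes with the same flag must lie in the same tree and be incomparable.

At the start all flags are down. The play is a transfinite sequence of episodes. In each episode Blue picks a tree that she has not picked before, and she loses if there is none. A token then descends from the root of this tree. At a choice node the owner selects the child. At a raising node the flag goes up, and it stays up forever. At a test $(X,\varphi)$ the whole play ends: $X$ wins if $\varphi$ is up, and loses otherwise. If the token follows an infinite branch, the episode is over and the play goes on.
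\end{defi}

There are no draws in a flag game, and no flag is raised twice during a play.

\begin{Pro}\label{flag}
Let $A=\bigcup_{j\in J}A_j$, where each $A_j\subseteq 2^{\Phi_0}$ is Borel. There is a flag game with $\max(\aleph_0,|J|)$ trees in which Blue has a winning strategy iff Player 1 has one in $G(A)$, and Red has a winning strategy iff Player 2 has one in $G(A)$. If $A$ is arithmetical, the flag game can be taken computable.
\end{Pro}

\proo A player {\it names a number} by choosing repeatedly between ``go on'' and ``stop''. The number named is the number of choices ``go on''. A player who never chooses ``stop'' is said to {\it stall}; the token then follows an infinite branch.

The flags are the elements of $\Phi_0$, together with flags $\asked_{\lambda,k}$ and $\answered_{\lambda,k}$. When Red has to name a number for the $k$-th time along a branch of $T_\lambda$, the flag $\asked_{\lambda,k}$ is raised just before he begins, and $\answered_{\lambda,k}$ is raised just after he stops. At any moment, $F$ denotes the set of flags of $\Phi_0$ which are up. There are three sorts of trees.

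\medskip\noindent{\it Round trees.} There is one for each $n\geq 1$. It raises $\used_n$, and then performs the following two steps for $k=1,2,\ldots$
\begin{enumerate}
\item[(a)] This step is omitted if $k=n$. Blue declares that $\used_k$ is up, or that it is down. Red accepts or objects. An objection leads to the test $(\mathrm{Blue},\used_k)$ in the first case and $(\mathrm{Red},\used_k)$ in the second, so Blue wins the test iff she told the truth. If Red accepts the declaration ``up'', then $\before_{k,n}$ is raised.
\item[(b)] A number $m$ is named, by Red if $k$ is odd and by Blue if $k$ is even. Then $\mv_{n,k,m}$ is raised.
\end{enumerate}
If nobody stalls or objects, such an episode produces a round with label $n$. If this holds for all the round trees picked so far, and all declarations were true, then these rounds form a history $p$ and $F=\code{p}$.

\medskip\noindent{\it Claim trees.} There is one for each $j\in J$. Call $c\subseteq\Phi_0$ {\it complete} if, whenever $\used_n\in c$ and $k\geq1$, there is an $m$ with $\mv_{n,k,m}\in c$. The set $B_j$ of complete elements of $A_j$ is Borel. So it is given by a well-founded expression, built by $\om$-indexed unions and intersections from the sets $\{c\mid\varphi\in c\}$ and $\{c\mid\varphi\notin c\}$, for $\varphi\in\Phi_0$. In the claim tree the players descend through this expression. Blue names the index of a term at each union and Red does so at each intersection. The two kinds of basic sets become the tests $(\mathrm{Blue},\varphi)$ and $(\mathrm{Red},\varphi)$ respectively.

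The set $F$ does not change during this episode. We say that the claim is {\it true} if $F\in B_j$. If it is true, Blue can keep $F$ inside the current set without stalling, and she wins unless Red stalls. If it is false, Red can keep $F$ outside the current set without stalling, and he wins unless Blue stalls.

\medskip\noindent{\it Complaint trees.} There is one for each round or claim tree $T_\lambda$ and each $k\geq 1$. In it Red chooses between the tests $(\mathrm{Blue},\asked_{\lambda,k})$ and $(\mathrm{Red},\answered_{\lambda,k})$. If he has stalled on his $k$-th number in $T_\lambda$, he loses both. If he has never stalled, he wins at least one of them.

\medskip
Each flag is raised in at most one tree, and at most once on each branch, so this is a flag game. We compare it with $G(A)$ by means of two facts.

\medskip\noindent{\it Fact 1.} Suppose that Blue has picked only round trees, has told the truth and has not stalled. If Red objects or stalls, she can force a win. If he has done neither, and the episodes played form a history $p$ with $\code{p}\in A$, she can also force a win.

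Indeed an objection loses at once, and a stall is answered by the corresponding complaint. If $\code{p}\in A_j$, then the claim $j$ is true. Blue picks it and wins, by a subsequent complaint if Red stalls.

\medskip
Call Red {\it careful} if he never stalls, objects exactly to the false declarations, and answers false claims and complaints as described above. This leaves him free to choose his numbers in the round trees.

\medskip\noindent{\it Fact 2.} Against a careful Red, Blue cannot win without picking a true claim. When she picks one, she has never stalled in a round tree, and the rounds played form a history $p$ with $\code{p}\in A$.

Indeed a careful Red wins every test reached outside a true claim. If Blue stalls at step $k$ of the round tree $n$, then $\used_n$ is up and no flag $\mv_{n,k,m}$ is ever raised, so all later claims are false. Finally, all accepted declarations were true, so $F=\code{p}$.

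\medskip
If Player 1 has a winning strategy in $G(A)$, Blue follows it in the round trees, tells the truth, and wins by Fact 1.

Assume that Red has a winning strategy $\tau$. Player 2 lets $\tau$ play against a truthful Blue who copies the labels and numbers of Player 1. By Fact 1, $\tau$ never objects or stalls, so it supplies the numbers that Player 2 needs. Again by Fact 1, no history reached has its code in $A$. Thus Player 2 wins.

Assume that Player 2 has a winning strategy $\tau$. Red plays carefully, and takes his numbers in the round trees from $\tau$ as long as Blue has not stalled in one of them. If Blue won, Fact 2 would give a history consistent with $\tau$ whose code is in $A$. Player 1 could end the game there and defeat $\tau$. Thus Red wins.

Assume finally that Blue has a winning strategy $\sigma$. Player 1 lets $\sigma$ play against a careful Red who copies the numbers of Player 2 in the round trees. Each such partial play extends to a full play of $\sigma$ against a careful Red, which Blue wins. By Fact 2, until Blue picks a true claim, the play does not end and she does not stall in a round tree. So Player 1 can copy the labels and numbers of Blue, ignoring any episodes spent on false claims. When Blue first picks a true claim, Player 1 ends the game, and she wins by Fact 2.

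If $A$ is arithmetical we use a single claim tree. An arithmetical definition of the set of complete elements of $A$ gives a computable expression of finite height. All the trees are then uniformly computable. \ep

\section{Two-colour positional games}

We begin with three elementary kinds of threats. In a position of a two-colour game, an edge of a player $X$ is {\it alive} if the opponent owns none of its cells, and {\it dead} otherwise. The {\it free part} of an alive edge is its set of free cells, and its {\it deficit} is the size of this set. The player $X$ is {\it quiet} if all alive edges of $X$ have deficit at least $3$. The player $X$ has a {\it star} with {\it centre} $c$ if three alive edges of $X$ have free parts $\{c,g_1\}$, $\{c,g_2\}$, $\{c,g_3\}$, where the four cells are distinct. Two stars are {\it disjoint} if they have no free cell in common.

\begin{lem}\label{threat}
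Suppose that nobody has won, that $X$ is to move, and that $Y$ is the opponent.
\begin{enumerate}
\item[(a)] If $X$ is quiet and $Y$ has two disjoint stars, then $Y$ can force a win.
\item[(b)] Suppose that $Y$ has a star with centre $c$, and that each alive edge of $X$ of deficit less than $3$ has deficit $2$ and contains $c$. If $X$ does not claim $c$, then $Y$ can force a win.
\item[(c)] Suppose that $X$ is quiet and that $Y$ has alive edges with free parts $\{a_0,a_1\}$, $\{a_1,s_0\}$, $\{a_0,s_1\}$, where the four cells are distinct. If $X$ claims neither $a_0$ nor $a_1$, then $Y$ can force a win.
\end{enumerate}
\end{lem}

\proo The first move of $X$ completes no edge. In case (a), $Y$ answers with the centre of a star which $X$ has not touched. In case (b), $Y$ answers with $c$. In case (c), some $s_i$ is still free and $Y$ answers with $a_{1-i}$. Now $Y$ has two edges of deficit $1$ with different free cells. The edges of $X$ which are still alive had deficit at least $3$ at the outset, so the second move of $X$ completes none of them. Then $Y$ completes an edge. \ep

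\begin{Pro}\label{two}
For each flag game with $\kappa\geq\aleph_0$ trees there is a two-colour game on $\kappa$ cells, with edges of size at most $5$, such that for each player $X$ the following are equivalent:
\begin{enumerate}
\item[(1)] $X$ has a winning strategy in the flag game;
\item[(2)] $X$ has a winning strategy in the two-colour game;
\item[(3)] $X$ has a non-losing strategy in the two-colour game.
\end{enumerate}
If the flag game is computable, so is the two-colour game.
\end{Pro}

\proo {\it The cells.} We expand each tree $T_\lambda$ into a tree whose nodes are called {\it plies}. Plies at even depth, including the root, belong to Blue, and the others belong to Red. Each ply $t$ carries a cell $c(t)$. For each flag $\varphi$ there are two {\it flag cells} $\varphi^{\rm Blue}$ and $\varphi^{\rm Red}$.

A {\it padding chain} is a chain of ten or eleven plies, the length being chosen so that the next ply has the required owner. Each node of $T_\lambda$ is replaced by a padding chain followed by the plies listed below. The replacements of its children are attached underneath.
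\begin{itemize}
\item For a raising node with flag $\varphi$: a ply of Blue with cell $\varphi^{\rm Blue}$, another padding chain, and a ply of Red with cell $\varphi^{\rm Red}$.
\item For a choice node of $X$: a ply $f$ of the opponent of $X$, called a {\it fork}, with two children $f_0$ and $f_1$. The ply $f_i$ is followed by $f'_i$, then by $f''_i$, and then by the replacement of the child number $i$. We take four new cells $a_0,a_1,s_0,s_1$ for this fork and put
$$c(f_i)=a_i,\qquad c(f'_i)=a_{1-i},\qquad c(f''_i)=s_i .$$
\item For a test $(X,\varphi)$: a ply of $X$, called a {\it test ply}, followed by a leaf.
\end{itemize}
Every ply whose cell has not been specified gets a new cell of its own. Thus a cell which is not a flag cell is carried by at most one ply of each player. We denote by $e_\lambda$ the cell of the root of the tree of index $\lambda$, and we add two spare cells $o_1$ and $o_2$.

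For a ply $t$ of $X$, consider the plies of $X$ on the path from the root to $t$, including $t$. Let $K(t)$ be the set of cells of the last three of them, or of all of them if there are fewer. For a test ply, let $K^-(t)$ be the set of cells of the last two. We call these sets {\it keys}. Because of the padding, a key contains at most one flag cell, and a key with fewer than three cells contains none.

\medskip\noindent{\it The edges.} For a finite set $D$ of cells, let $\langle D\rangle$ denote the three sets $D\cup\{g_{D,i}\}$, $i=1,2,3$, where the $g_{D,i}$ are new cells depending only on $D$ and $i$. All cells written below with the letter $h$ are also new. The following edges are {\it attached} to a ply $t$, and have the colour of its owner.
\begin{enumerate}
\item[(E1)] If $t$ has exactly one child $u$: the edges $\langle K(t)\cup\{c(u)\}\rangle$.
\item[(E2)] If $t$ is a fork: $K(t)\cup\{a_0,a_1\}$, $K(t)\cup\{a_1,s_0\}$ and $K(t)\cup\{a_0,s_1\}$.
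\item[(E3)] If $t$ is the test ply of a test $(X,\varphi)$: in addition to (E1), the edges $\langle K^-(t)\cup\{\varphi^X,h_t\}\rangle$.
\item[(E4)] If $t$ is a leaf: $\langle K(t)\cup\{h_t\}\rangle$ and $\langle K(t)\cup\{h'_t\}\rangle$.
\end{enumerate}
There are also red edges attached to no ply.
\begin{enumerate}
\item[(E5)] For each cell $e$ among the $e_\lambda$, $o_1$ and $o_2$: $\langle\{e,h_e\}\rangle$ and $\langle\{e,h'_e\}\rangle$.
\end{enumerate}
All edges have at most $5$ cells. The two children of a fork have the same attached edges, since $K(f_0)\cup\{a_1\}=K(f_1)\cup\{a_0\}$.

\medskip\noindent{\it Regular play.} In a {\it regular} play Blue claims the root cell of an unused tree, and the players then claim the cells of the successive plies along a branch. If the branch is infinite, a limit stage is reached and Blue starts again. The requirement on raising nodes ensures that no cell is needed twice.

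Regular plays correspond to plays of the flag game. The owner of a choice node selects the child $i$ by claiming $a_i$. When a test ply is reached, $\varphi^X$ is owned by $X$ if $\varphi$ is up, and is free otherwise.

A position of a regular play at stage $0$ or at a limit stage is called a {\it rest position}. In any other position of a regular play, the ply just played is the {\it current} ply.

\medskip\noindent{\it Claim.} In each position of a regular play the following hold.
\begin{enumerate}
\item[(i)] The edges attached to a played ply which is not current are dead, with two exceptions. If $f_i$ or $f'_i$ is current, the edge $K(f)\cup\{a_{1-i},s_i\}$ is alive. If a leaf is current, the edges (E3) of its parent are alive.
\item[(ii)] An alive edge which is attached to an unplayed ply, and not also to the current ply, has deficit at least $3$. The alive edges (E5) have deficit $3$.
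\item[(iii)] In a rest position, each alive blue edge is attached to the root of an unused tree or has deficit at least $4$.
\end{enumerate}

For (i), an edge (E1) dies when the opponent claims $c(u)$. When $f_i$ is played, the two edges (E2) containing $a_i$ die, and the third dies when $f''_i$ is played. A played leaf is always current. This proves (i).

The assertion on (E5) is clear, since Red claims no cell of these edges in a regular play. Now consider an alive edge attached to an unplayed ply $t$ of a player $X$. If $t=f_{1-i}$ and $f_i$ has been played, the edge is also attached to $f_i$, which is then current by (i). This case is excluded in (ii) and does not occur in (iii), so we leave it aside.

The edge consists of a key, the cell $\varphi^X$ in case (E3), and two further cells. Neither of these two cells is owned by $X$. Indeed the cells $g$ and $h$ are never claimed, and the four cells $a_i,s_i$ of an unplayed fork are free. In case (E1), the cell $c(u)$ is carried by a ply of $X$ only if $t=f_{1-i}$, and that ply is $f_i$, which is unplayed. As the edge is alive, the two cells are free. It remains to find one free cell in the key for (ii), and two for (iii). Note that a cell of the key is free if it comes from an unplayed ply and is not a flag cell.

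So $c(t)$ is free unless it is a flag cell owned by $X$. In that case it was claimed at another raising node of the same tree, incomparable with the node which gave rise to $t$. The padding chain just above $t$ is then unplayed, and it provides a free cell of the key. This proves (ii).

For (iii), the edges attached to played plies are dead by (i). Let $t$ be an unplayed ply of Blue which is not a root. Its key has at least two cells which are not flag cells, so it suffices to show that the key comes from unplayed plies. This is clear if the tree is unused. Otherwise an infinite branch of the tree has been played. It leaves the path to $t$ at some fork $f$, where it goes to $f_i$. The first ply of Blue below $f$ on the path to $t$ is $f_{1-i}$ or $f'_{1-i}$. In the first case its cell $a_{1-i}$ was claimed by Red at $f'_i$. In the second case its cell $a_i$ was claimed by Red at $f_i$. Since the edge is alive, this ply does not contribute to the key. But the key comes from consecutive plies of Blue ending at $t$. They therefore all lie below that ply and are unplayed. The Claim is proved.

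\medskip\noindent{\it Departures from regular play.} Consider a position of a regular play with current ply $t$, owned by $Y$, and let $X$ be the player to move. By (i) and (ii), $X$ is quiet, except possibly in two cases.
\begin{itemize}
\item If $t=f_i$, then $X$ has exactly one alive edge of deficit less than $3$, and its free part is $\{a_{1-i},s_i\}$.
\item If $t$ is the leaf of a test $(X,\varphi)$, the edges (E3) of this test have deficit $2$ when $\varphi$ is up. They have deficit $3$ when $\varphi$ is down, and then $X$ is quiet.
\end{itemize}
In a rest position both players are quiet. In particular no regular move completes an edge.

If $t$ has exactly one child $u$, then $Y$ has a star with centre $c(u)$. Lemma \ref{threat}(b) applies, including when $t=f_i$, because then $c(u)=a_{1-i}$. So $Y$ can force a win unless $X$ claims $c(u)$. If $t$ is a fork, then by Lemma \ref{threat}(c) $Y$ can force a win unless $X$ claims $a_0$ or $a_1$.

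Let $t$ be the test ply of a test $(Y,\varphi)$. If $\varphi$ is up, then (E1) and (E3) give $Y$ two disjoint stars, and $Y$ can force a win by Lemma \ref{threat}(a). If $\varphi$ is down, then $X$ claims the cell of the leaf. Now (E4) gives $X$ two disjoint stars and $Y$ is quiet, so $X$ can force a win. In both cases the winner of the test can force a win.

Finally consider a rest position. Free cells remain, so Blue has to move. Suppose that she claims a cell $z$ which is not the root cell of an unused tree. If $z$ lies in an edge attached to the root of an unused tree, then the index $\lambda$ of this tree is unique, and Red claims $e_\lambda$. This kills the three edges of that root. Otherwise Red claims a spare cell $o_i$ such that $z$ lies in no edge containing $o_i$. In both cases Blue is quiet by (iii), and (E5) gives Red two disjoint stars. So Red can force a win. This applies in particular when no unused tree is left.

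\medskip\noindent{\it Conclusion.} Assume (1). The player $X$ plays regularly according to the winning strategy of the flag game. Eventually the opponent makes an irregular move, or a test won by $X$ is reached. In either case $X$ forces a win, which gives (2). Clearly (2) implies (3).

Assume (3), and let the non-losing strategy face a regular opponent. By the analysis above, it makes no irregular move before a test ply is played, and it never reaches a test lost by $X$. If $X$ is Blue, it never reaches a rest position with no unused tree. So it induces a strategy which never loses the flag game, and (1) follows.

The construction is effective. Moreover each edge contains a cell $g_{D,i}$ or a cell $a_i$, and the finitely many edges containing such a cell can be computed from it. So the edge sets are decidable when the flag game is computable. \ep

\section{Strong positional games}

It remains to give both players the same edges. As is usual for finite boards, we do this with a forced opening.

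\begin{lem}\label{colour}
From a two-colour game with edges of size at most $5$ one obtains effectively, by adding six cells, a hypergraph $H$ of rank at most $8$ with the following properties. Player 1 has a winning strategy in $\SG(H)$ iff Blue has a winning strategy. Player 2 has a non-losing strategy in $\SG(H)$ iff Red has a non-losing strategy.
\end{lem}

\proo Add cells $u_1,u_2,u_3,v_1,v_2,v_3$. The edges of $H$ are
$$O_1=\{u_1,v_1\},\qquad O_2=\{u_1,u_2,v_2\},\qquad O_3=\{u_1,u_2,u_3,v_3\},$$
the sets $e\cup\{u_1,u_2,u_3\}$ for each blue edge $e$, and the sets $e\cup\{v_1,v_2,v_3\}$ for each red edge $e$. After the opening $u_1,v_1,u_2,v_2,u_3,v_3$, the rest of $\SG(H)$ is exactly the two-colour game, with Player 1 as Blue.

If Player 2 is the first to deviate from this opening, by not claiming $v_k$, then Player 1 claims $v_k$ and wins with $O_k$.

If Player 1 deviates at her first move, Player 2 claims $u_1$, and at his next move he claims a free cell among $v_1,v_2,v_3$. If she first deviates at her $k$-th move, with $k=2$ or $3$, he already owns $v_1,\ldots,v_{k-1}$ and he claims $u_k$. In both cases she has completed no edge and he owns a cell of every edge, so she can never win. The two equivalences follow. \ep

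Combining Propositions \ref{flag} and \ref{two} with Lemma \ref{colour}, we get the reduction on which our three theorems rest.

\begin{Pro}\label{transfer}
Let $A\subseteq 2^{\Phi_0}$ be a union of $\kappa\geq\aleph_0$ Borel sets. There is a hypergraph $H_A$ of rank at most $8$, with $\kappa$ cells, such that:
\begin{enumerate}
\item[(1)] Player 1 has a winning strategy in $\SG(H_A)$ iff she has one in $G(A)$;
\item[(2)] Player 2 has a non-losing strategy in $\SG(H_A)$ iff he has a winning strategy in $G(A)$.
\end{enumerate}
If $A$ is arithmetical and $\kappa=\aleph_0$, then $H_A$ can be taken computable.
\end{Pro}

\begin{theorem}\label{main}
$\SDet(\mathrm{fin}) \Longleftrightarrow \SDet(8) \Longleftrightarrow \LDet(\mathrm{Borel}) \Longleftrightarrow \LDet(\mathrm{Proj})$.
\end{theorem}

\proo Trivially $\SDet(\mathrm{fin})$ implies $\SDet(8)$, and $\LDet(\mathrm{Proj})$ implies $\LDet(\mathrm{Borel})$. By Proposition \ref{transfer}, $\SDet(8)$ implies $\LDet(\mathrm{Borel})$. We assume $\LDet(\mathrm{Borel})$ and prove the two remaining implications.

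\medskip
Let $H=(V,E)$ be countable, with $V\subseteq\om\setminus\{0\}$. We read a history $(y_\xi)_{\xi<\alpha}$ as an attempted play of $\SG(H)$, in which $y_\xi(k)$ is the move at stage $\om\cdot\xi+k$. Call a stage {\it decisive} if the number played is not a free cell, or is a free cell which completes an edge for its player. Call the history {\it good} if there is a decisive stage and, at the first one,
\begin{itemize}
\item either Player 1 claims a free cell and completes an edge,
\item or Player 2 fails to play a free cell although there is one.
\end{itemize}
The stages correspond to the pairs $(n_\xi,k)$, and their order can be read from the code. So there is a set $A$, arithmetical in $H$, such that a history is good iff its code is in $A$. The game $G(A)$ is determined. As long as Player 1 plays free cells, her labels are non-zero and new, so $G(A)$ goes on.

Suppose that Player 1 has a winning strategy in $G(A)$, and let her follow it in $\SG(H)$. Assume that, before she completes an edge, the strategy prescribes an illegal move, or Player 2 completes an edge, or the board fills up. Then she loses every continuation of the play of $G(A)$, which is absurd. So she wins $\SG(H)$.

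Suppose that Player 2 has a winning strategy in $G(A)$, and let him follow it in $\SG(H)$. Assume that, while this game is in progress, the strategy prescribes an illegal move or Player 1 completes an edge. Then Player 1 can finish the round, end $G(A)$ and win it, which is absurd. So his strategy is non-losing. This proves $\SDet(\mathrm{fin})$.

\medskip
Now let $A$ be projective. There are an odd integer $r$ and a Borel set $B$ such that
$$c\in A \iff \exists w_1\forall w_2\cdots\exists w_r\ \ (c,w_1,\ldots,w_r)\in B,$$
where the $w_i$ range over $\om^\om$. There is a Borel set $A'$ which contains the code of a history $q$ iff the following two conditions hold.
\begin{itemize}
\item The history $q$ consists of rounds with labels greater than $r$, followed by $r$ rounds $z_1,\ldots,z_r$ with labels $1,\ldots,r$.
\item If $p$ is obtained from the first part of $q$ by subtracting $r$ from each label, then $(\code{p},z_1^1,z_2^2,z_3^1,\ldots,z_r^1)\in B$.
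\end{itemize}
A winning strategy for Player 1 in $G(A')$ respects this format. When it plays the label $1$, its further moves supply the existential witnesses, so $\code{p}\in A$. Player 1 therefore wins $G(A)$ by following it with shifted labels, and ending the game when it plays the label $1$.

A winning strategy for Player 2 in $G(A')$ must be able to answer the last $r$ rounds after any first part consistent with it. Its answers show that $\code{p}\notin A$. So, with shifted labels, it wins $G(A)$. This proves $\LDet(\mathrm{Proj})$. \ep

\begin{Cor}\label{strength}
\begin{enumerate}
\item[(1)] The hypothesis {\rm (N)} implies $\SDet(\mathrm{fin})$.
\item[(2)] $\SDet(8)$ implies that all games of fixed countable length on the integers with projective payoff are determined. Hence it implies {\rm PD}, and for each $n$ the existence of a model of {\rm ZFC} with $\om+n$ Woodin cardinals.
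\item[(3)] If {\rm ZFC + (N)} is consistent, then $\SDet(\mathrm{fin})$ is independent of {\rm ZFC}.
\end{enumerate}
\end{Cor}

\proo Item (1) follows from Theorems \ref{neeman} and \ref{main}. For (2), by adding idle moves we may assume that the length is $\om\cdot\theta$, with $\theta$ countable. Fix an injection $\xi\mapsto n_\xi$ of $\theta$ into $\om\setminus\{0\}$. Require Player 1, on pain of losing, to play exactly $\theta$ rounds with these labels, and regard $y_\xi(k+2)$ as the move at stage $\om\cdot\xi+k$. This is a game $G(A)$ with $A$ projective, so it is determined. The last assertion of (2) is then Theorem \ref{am}. Item (3) follows, since PD fails in ${\bf L}$. \ep

We now show that one explicit board already captures Projective Determinacy.

\begin{theorem}\label{pd}
There is a computable hypergraph $H$ of rank at most $8$ for which {\rm ZFC} proves:
\begin{enumerate}
\item[(1)] Player 1 has no winning strategy in $\SG(H)$.
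\item[(2)] Player 2 has a non-losing strategy in $\SG(H)$ iff {\rm PD} holds.
\end{enumerate}
In particular $\SG(H)$ is not determined in ${\bf L}$.
\end{theorem}

\proo Fix a computable injective coding $\#$ of tuples of finite sequences by integers. For odd $r$ and $z\in\om^\om$, let $P_{r,z}$ be the set of $x\in\om^\om$ such that $\exists w_1\forall w_2\cdots\exists w_r$
\begin{equation}\label{matrix}
\forall k\quad z\bigl(\#(x{\upharpoonright}k,w_1{\upharpoonright}k,\ldots,w_r{\upharpoonright}k)\bigr)=0 .
\end{equation}
These are exactly the projective subsets of $\om^\om$. Consider the following labelled game.

In the first round the moves of Player 1 specify $r$ and $z$. In the second round $y$, the move $y(1)$ of Player 2 decides which player is the {\it Prover}. We put $x=(y(2),y(3),\ldots)$ if the Prover is Player 1, and $x=(y(3),y(4),\ldots)$ otherwise. So the Prover moves first in the construction of $x$. Then come $r$ further rounds. In the $i$-th of them, $w_i$ is given by the moves of the Prover if $i$ is odd, and by those of the other player if $i$ is even. Player 1 loses unless she plays exactly these $r+2$ rounds, with labels $1,\ldots,r+2$. If she does, the Prover wins iff (\ref{matrix}) holds.

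This is a game $G(A)$ with $A$ arithmetical. Once $r$, $z$ and the roles are fixed, the Prover has a winning strategy for the rest of the game iff the first player has one in the Gale-Stewart game with payoff $P_{r,z}$. The same holds for the opponent of the Prover and the second player of that game.

A winning strategy for Player 1 in $G(A)$ would have to win in both roles, for the same $r$ and $z$. This is impossible. Player 2 has a winning strategy iff for each pair $(r,z)$ he can select a role with a winning strategy, that is, iff PD holds. We take $H=H_A$ and apply Proposition \ref{transfer}. \ep

On uncountable boards no additional axiom can restore determinacy. We use the classical undetermined game associated with a stationary and co-stationary subset of $\om_1$.

\begin{theorem}\label{aleph}
There is a hypergraph $H$ of rank at most $8$, with $\aleph_1$ cells, such that $\SG(H)$ is not determined.
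\end{theorem}

\proo Let $Z\subseteq\om_1\setminus\om$ be stationary, with stationary complement in $\om_1$. For each infinite $\alpha<\om_1$ fix a well-ordering $<_\alpha$ of $\om$ of type $\alpha$.

We consider histories made of rounds $y_n$ with labels $n+2$, for $n<\om$, followed by one round $y_\om$ with label $1$. Let $x_n$ be the binary relation on $\om$ coded by $y_n^1$ if $n$ is even, and by $y_n^2$ if $n$ is odd. Let $w=y_\om^1$. We define Borel sets of codes of such histories.
\begin{itemize}
\item $A_*$: for some odd $n$, either $x_n$ is not a linear ordering of $\om$, or $w$ is an infinite descending sequence for $x_n$.
\item $A_\delta$, for $\delta\in Z$: all the $x_n$ are linear orderings of $\om$, and $w$ codes an isomorphism from the ordered sum $x_0+x_1+\cdots$ onto $(\om,<_\delta)$.
\end{itemize}
Let $A$ be the union of these $\aleph_1$ sets. After the first $\om$ rounds, Player 1 can win if some $x_n$ with $n$ odd is not a well-ordering, or if all the $x_n$ are well-orderings and the type of their sum is in $Z$. In all other cases she loses. By Proposition \ref{transfer} it suffices to show that $G(A)$ is not determined.

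Suppose that one of the players has a winning strategy $\sigma$. Let the opponent play only relations of the form $<_\alpha$, make all irrelevant moves equal to $0$, and use the prescribed labels if the opponent is Player 1. Since $\sigma$ is winning, it respects the format and produces only well-orderings in such plays. Let $F(\alpha_1,\ldots,\alpha_k)<\om_1$ be the type of the next relation produced by $\sigma$ after the opponent has played $<_{\alpha_1},\ldots,<_{\alpha_k}$. We allow $k=0$ if $\sigma$ belongs to Player 1.

The limit ordinals $\delta$ with $\om<\delta<\om_1$ which are closed under $F$ and under addition form a closed unbounded set. Choose one outside $Z$ if $\sigma$ belongs to Player 1, and in $Z$ otherwise. Let the opponent play the orderings $<_{\alpha_k}$ for a sequence of infinite ordinals $\alpha_k<\delta$ cofinal in $\delta$. All the $x_n$ are then well-orderings of type less than $\delta$, and their sum has type $\delta$. So the opponent can defeat $\sigma$, a contradiction. \ep

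\begin{Rem}\label{conv}
{\rm Theorem \ref{main} also holds if Player 2 is the one who moves at the non-zero limit stages, the players alternating after each of them.

To derive determinacy from $\LDet(\mathrm{Borel})$, fix a first move of Player 1 and code the rest of the game as in the proof of the theorem. The labels are now announced by Player 2, and a full board counts as a success for him. Each of these remaining games is determined, hence so is the whole game.

For the converse, add a new cell $z$ and the blue edges $\langle\{z\}\rangle$ to the game of Proposition \ref{two}. Let Red make the first move, Blue keeping the limit stages. Red is quiet, so by Lemma \ref{threat}(b) he must claim $z$, after which the original game begins. Now use the opening of Lemma \ref{colour} with the colours exchanged. By Proposition \ref{two}, a winning strategy for Player 1 gives one for Red in the flag game, and a non-losing strategy for Player 2 gives a winning one for Blue.}
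\end{Rem}

\section{Concluding remarks}

Theorem \ref{main} identifies the determinacy of Tic-Tac-Toe on countable boards with a determinacy hypothesis for games of variable countable length. Theorem \ref{pd} shows that the outcome on one computable board depends on PD, and Theorem \ref{aleph} that determinacy fails outright at $\aleph_1$. All three are theorems of ZFC; the results quoted on large cardinals are used only in Corollary \ref{strength}.

We have not determined the exact large cardinal strength of $\SDet(\mathrm{fin})$, which lies between the bounds of Corollary \ref{strength}. We also do not know whether it implies the determinacy of all the games in Theorem \ref{neeman}, where the label of a round may depend on the moves of both players. M\"uller \cite{Muller} conjectures that Neeman's hypothesis is essentially optimal for that larger class. Finally, we have not tried to optimize the number $8$, and we leave open the least $r$ for which $\SDet(r)$ is unprovable in ZFC.

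\end{document}
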